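\documentclass[a4paper]{jpconf}
\usepackage{amsmath}
\usepackage{amssymb}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\trace}{\operatorname{tr}}

\begin{document}
\title{Lepton Mixing Predictions from (Generalised) CP and Arbitrary Finite Flavour Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Semidirect flavour models fix one row or column of the lepton mixing matrix. Their predictions are known for series such as $\Delta(6n^2)$ and from scans of groups of bounded order. We derive them for all finite groups, for Majorana and for Dirac neutrinos. A fixed row or column without zeros belongs to one infinite series or is one of eighteen listed vectors. In a region that contains the present $3\sigma$ ranges, three massive Majorana neutrinos always imply $|U_{e1}|=|U_{\mu1}|+|U_{\tau1}|$ and $\sin^2\theta_{12}>0.316$. With a residual generalised CP symmetry, exactly three classes of mixing matrices reach this region. One is known from $\Delta(6n^2)$, and two are new. The only class that enters the interval $0.291\le\sin^2\theta_{12}\le0.316$ comes from $\Sigma(360\times3)$ with Dirac neutrinos. From the measured $\theta_{13}$ it predicts $\sin^2\theta_{12}=0.311$ and $(\sin^2\theta_{23},\cos\delta)=(0.446,-0.75)$ or $(0.554,0.75)$.
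\end{abstract}

\section{Introduction}
Two kinds of symmetry can restrict lepton mixing whatever the dynamics that breaks them. The first is a flavour symmetry, under which the three lepton doublets transform with the matrices of a finite group $G\subset U(3)$. The second is a generalised CP symmetry, which combines CP conjugation with a unitary transformation of the generations. If the charged-lepton and neutrino mass terms preserve different parts of these symmetries, the mixing matrix $U$ is constrained. In semidirect models the flavour symmetry fixes one row or column of $|U|$, and CP reduces the remaining freedom to one real parameter.

Neder \cite{Neder} presented the predictions of such models for $G=\Delta(6n^2)$, based on \cite{KNS,DKN,HMM}. The solar angle has since been measured precisely by JUNO, and a current global fit gives $\sin^2\theta_{12}=0.3038^{+0.0054}_{-0.0056}$ \cite{NuFit}. This lies below the values that $\Delta(6n^2)$ gives with a fixed first column. One would like to know whether another group does better. A scan cannot settle this, because it stops at some group order.

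Here the restriction on the group is removed. The derivation is analytic, and all predicted decimals are rounded values of closed expressions.

The next section determines the CP transformations consistent with a finite group. The section after it lists all fixed rows and columns (Result 1) and selects those that agree with experiment (Result 2). Residual CP is then imposed (Result 3). The last section contains conclusions and open questions.

\section{(Generalised) CP Transformations and Finite Groups}
A generalised CP transformation acts on flavour space as an antiunitary map $\hat X:v\mapsto Xv^*$. It is consistent with $G$ if \cite{FHZ,HLS}
\begin{equation}
XG^*X^\dagger=G .
\end{equation}
We need this only up to phases and only on the lepton triplet. Overall phases do not affect mixing, so the relevant object is the image $\bar G$ of $G$ in $PU(3)$, and orders of elements refer to $\bar G$. We write
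\begin{equation}
\omega=e^{2\pi i/3},\qquad \phi=\tfrac12(1+\sqrt5),\qquad b_7=\tfrac12(-1+i\sqrt7),
\end{equation}
and $P$ for the cyclic permutation matrix.

We use the classical list of finite irreducible groups in three dimensions \cite{MBD,GL}. Up to a change of basis there are three types.
\begin{itemize}
\item \emph{Monomial groups.} Every element is a diagonal matrix times a permutation matrix. The groups $\Delta(6n^2)$ are examples.
\item \emph{Hessian groups.} Let $N\simeq Z_3\times Z_3$ be generated in $PU(3)$ by $P$ and $\diag(1,\omega,\omega^2)$. Its normaliser is $H\simeq N\rtimes SL(2,3)$. The Hessian groups are subgroups of $H$ of order 36, 72 and 216, and $N$ is characteristic in each.
\item \emph{Simple groups.} These are the icosahedral rotation group $A_5$, $PSL(2,7)$, and $A_6\simeq PSL(2,9)\supset A_5$. Each is unique up to conjugation.
\end{itemize}
The preimages of $H$ and $A_6$ in $SU(3)$ are $\Sigma(216\times3)$ and the perfect group $\Sigma(360\times3)$. The groups $A_5$ and $PSL(2,7)$ are themselves subgroups of $SU(3)$. For the simple groups, the traces of non-central elements are \cite{Atlas}
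\begin{equation}
\begin{aligned}
A_5&:\ -1,\,0,\,\phi,\,1-\phi; \qquad PSL(2,7):\ -1,\,0,\,1,\,b_7,\,b_7^*;\\
A_6&:\ \omega^j\times(-1,\,0,\,1,\,\phi,\,1-\phi).
\end{aligned}
\label{traces}
\end{equation}
The values $-1,0,1$ belong to orders $2,3,4$, the values $\phi,1-\phi$ to order 5, and $b_7,b_7^*$ to order 7. Elements of order greater than two have three distinct eigenvalues.

\medskip\noindent\textbf{Lemma.} \emph{Let $G$ be finite and irreducible, and let $\hat X$ be consistent with $G$ and satisfy $\hat X^2=1$.}
\begin{itemize}
\item[(i)] \emph{If $G$ is monomial or Hessian, there is a basis in which either $G$ and $X$ are both monomial, or $\bar G\subset H$ and $X\in H$.}
\item[(ii)] \emph{If $\bar G=A_5\subset SO(3)$, then $X\in A_5$ up to a phase.}
\item[(iii)] \emph{If $\bar G=PSL(2,q)$ with $q=7,9$, the centraliser of an involution $S$ is dihedral of order 8 and contains two Klein groups. If $\hat X$ commutes with $S$, it exchanges them. Such an $\hat X$ exists for every $S$.}
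\end{itemize}

\noindent\emph{Proof.} (i) Complex conjugation normalises $N$, so $X\in H$ whenever $\hat X$ normalises $N$. This settles the Hessian groups.

For monomial $G$, let $A$ be the diagonal subgroup of $\bar G$. Irreducibility requires $|\bar G|\ge9$ and the presence of a 3-cycle. Hence $A\neq1$, and its common eigenvectors are exactly the coordinate vectors. Put $A'=\hat XA\hat X^{-1}$, a normal subgroup of $\bar G$ represented by commuting matrices. If $A'=A$, then $X$ is monomial.

Otherwise the image of $A'$ in $S_3$ is non-trivial, abelian and normalised by a 3-cycle, so it is $Z_3$. After rephasing the basis, $P\in A'$. Diagonal matrices that commute with $P$ are scalar, so $A\cap A'=1$ and $|A|=|A'|=3$. The two normal subgroups then commute in $PU(3)$, which gives $A=\langle\diag(1,\omega,\omega^2)\rangle$. Thus $AA'=N$ is normalised by $\bar G$ and by $\hat X$.

(ii) A unitary matrix that induces an inner automorphism of a simple $\bar G$ lies in $\bar G$. This follows from Schur's lemma, since $\bar G$ has no non-trivial one-dimensional character. In the real basis $X$ normalises $A_5$. It preserves the moduli of traces and hence each class of order 5, so it induces an inner automorphism.

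(iii) Any antiunitary map that normalises $\bar G$ conjugates all traces. For $q=7$ it therefore exchanges the two classes of order 7 and is outer. For $q=9$ it inverts the centre of the perfect group $\Sigma(360\times3)$, so it is again outer, and it preserves each class of order 5. In both cases the automorphisms with these properties form the coset $PGL(2,q)\setminus PSL(2,q)$ \cite{Atlas}. Such a map exists, because $\bar G^*$ is conjugate to $\bar G$. By the first remark in (ii), it generates $PGL(2,q)$ together with $\bar G$.

The centraliser of $S$ is dihedral of order 16 in $PGL(2,q)$ and dihedral of order 8 in $PSL(2,q)$ \cite{Atlas}. The eight additional elements exchange the two Klein subgroups of the smaller group, and four of them are involutions. For these, $XX^*$ is a real scalar of determinant one, so $\hat X^2=1$. \hfill$\square$

\section{Residual Symmetries and Fixed Rows and Columns}
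Let $G_e$ and $G_\nu$ be the subgroups of $G$ preserved by the two mass terms. The masses in each sector are distinct, so every residual transformation maps each mass eigenvector to a multiple of itself. The residual groups are therefore abelian, and a residual CP transformation obeys $\hat X^2=1$. For three massive Majorana neutrinos, all elements of $G_\nu$ have eigenvalues $\pm1$. For Dirac neutrinos there is no such restriction.\footnote{The residual symmetries available with one massless Majorana neutrino are among those available for Dirac neutrinos, so the general lists below cover this case too.}

We say that a residual group fixes a \emph{frame} if its common eigenvectors $f_k$ are unique up to phases. We call a matrix with exactly two distinct eigenvalues a \emph{reflection}, and its non-degenerate unit eigenvector $w$ the \emph{axis}. A residual group that fixes no frame consists of scalars and reflections. A model is \emph{semidirect} if one residual group fixes a frame and the other contains a reflection. The weights
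\begin{equation}
p_k=|f_k^\dagger w|^2
\end{equation}
then form a column of $(|U_{\alpha i}|^2)$ if the reflection is in $G_\nu$, and a row if it is in $G_e$. Direct models with Majorana neutrinos are a special case.

Direct models are well understood. Fonseca and Grimus \cite{FG} classified them for all finite groups with Majorana neutrinos, and the Dirac case was studied in \cite{HMV,YD15}. For semidirect models, Joshipura and Patel \cite{JP} showed that the columns of many monomial series are contained in those of $\Delta(6n^2)$. Fixed rows were studied by Lavoura and Ludl \cite{LL}, and by Girardi \emph{et al} \cite{GPST} for small groups including $A_5$.

The widest study with CP that we know is the scan by Yao and Ding \cite{YD16}. It covers Majorana neutrinos and groups of order below 2000 that have a class-inverting automorphism. Known patterns were compared with the first JUNO data in \cite{DLLP,DGKP}. Many entries of table \ref{vectors} appear in these works, and the use of a trace to fix a column goes back to Hernandez and Smirnov \cite{HS}. What this section adds is the complete list and its proof.

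\medskip\noindent\textbf{Result 1.} \emph{In a semidirect model with a finite group, a weight vector without zeros is, up to order, either}
\begin{equation}
F(x)=\tfrac23\left(\cos^2x_0,\ \cos^2x_1,\ \cos^2x_2\right),\qquad x_k=x+\tfrac{2\pi k}{3},\quad x\in\pi\mathbb{Q},
\end{equation}
\emph{or one of the eighteen vectors in table \ref{vectors}. All of them occur. If the frame is fixed by a Klein group, only vectors 2 and 3 occur.}
\medskip

\begin{table}
\caption{The weight vectors that complete the series $F(x)$, each with one group and frame that realise it. Here $\Lambda=\sqrt3/(4\sqrt{2+\phi})$, and $\pm$ stands for two entries.}
\label{vectors}
\centering\small
\begin{tabular}{rllll}
\hline
No. & Weights & Decimal values & $\bar G$ & Frame\\
\hline
1 & $(1,1,1)/3$ & 0.3333, 0.3333, 0.3333 & $A_4$ & $Z_3$\\
2 & $(2,1,1)/4$ & 0.5000, 0.2500, 0.2500 & $S_4$ & Klein\\
3 & $(\phi^2,1,\phi^{-2})/4$ & 0.6545, 0.2500, 0.0955 & $A_5$ & Klein\\
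4 & $(2\phi^2,\phi^{-2},\phi^{-2})/6$ & 0.8727, 0.0637, 0.0637 & $A_5$ & $Z_3$\\
5 & $(2\phi^{-2},\phi^2,\phi^2)/6$ & 0.1273, 0.4363, 0.4363 & $A_5$ & $Z_3$\\
6 & $(2,\,5\pm\sqrt{21})/12$ & 0.1667, 0.7985, 0.0348 & $PSL(2,7)$ & $Z_3$\\
7 & $(2,\,3\pm\sqrt7)/8$ & 0.2500, 0.7057, 0.0443 & $PSL(2,7)$ & $Z_4$\\
8 & $(2,\,3\pm\sqrt3)/8$ & 0.2500, 0.5915, 0.1585 & $A_6$ & $Z_4$\\
9 & $(2\phi^2,\,3-\phi\pm\sqrt3/\phi)/8$ & 0.6545, 0.3066, 0.0389 & $A_6$ & $Z_4$\\
10 & $(2\phi^{-2},\,2+\phi\pm\sqrt3\phi)/8$ & 0.0955, 0.8026, 0.1019 & $A_6$ & $Z_4$\\
11 & $(10+2\sqrt5,\,5-\sqrt5,\,5-\sqrt5)/20$ & 0.7236, 0.1382, 0.1382 & $A_5$ & $Z_5$\\
12 & $(10-2\sqrt5,\,5+\sqrt5,\,5+\sqrt5)/20$ & 0.2764, 0.3618, 0.3618 & $A_5$ & $Z_5$\\
13 & $((5+\sqrt5)/20,\,(15-\sqrt5)/40\pm\Lambda)$ & 0.3618, 0.5467, 0.0915 & $A_6$ & $Z_5$\\
14 & $((5-\sqrt5)/20,\,(15+\sqrt5)/40\pm\phi\Lambda)$ & 0.1382, 0.7992, 0.0626 & $A_6$ & $Z_5$\\
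15 & $\frac12-\sin(2\pi j/7)/\sqrt7,\ \ j=1,2,4$ & 0.2045, 0.1315, 0.6640 & $PSL(2,7)$ & $Z_7$\\
16 & $(3,2,1)/6$ & 0.5000, 0.3333, 0.1667 & $H$ & $Z_6$\\
17 & $(6,\,3\pm\sqrt3)/12$ & 0.5000, 0.3943, 0.1057 & $H$ & $Z_4$\\
18 & $(1+2\cos(2\pi j/9))^2/9,\ \ j=1,2,4$ & 0.7124, 0.2017, 0.0859 & $H$ & $Z_3$\\
\hline
\end{tabular}
\end{table}

\noindent\emph{Proof.} A reducible $G$ has a common eigenvector. It belongs to the frame and is parallel or orthogonal to $w$, so some weight vanishes. The three irreducible types remain.

\smallskip\emph{Monomial groups.} An element whose permutation is a 3-cycle has distinct eigenvalues. An axis is therefore a coordinate vector $e_i$, or has the form $(1,\eta,0)/\sqrt2$ with $|\eta|=1$, up to order. An abelian subgroup has an image of order 1, 2 or 3 in $S_3$. In the first case its frame is $\{e_i\}$, and a weight vanishes. In the second its frame has the form $\{e_3,(1,\pm\eta',0)/\sqrt2\}$, which gives a zero or vector 2.

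In the third case we rephase the basis so that the subgroup contains $P$. The frame is
\begin{equation}
f_k=(\omega^k,\omega^{-k},1)/\sqrt3 .
\label{fourier}
\end{equation}
For a group element with diagonal factor $D=\diag(d_i)$, the matrix $DP^{\pm1}D^{-1}P^{\mp1}$ lies in $\bar G$. It is diagonal with determinant one, so its entries $d_i/d_j$ are roots of unity. The same argument applies to a consistent monomial $X$. An axis $e_i$ now gives vector 1. Any other axis is $(e^{-ix},e^{ix},0)/\sqrt2$ with $x\in\pi\mathbb{Q}$, up to a phase and cyclic order, and gives $F(x)$. Every such $x$ occurs, because $\Delta(6n^2)$ with $n=3m$ contains, up to phases, all monomial matrices with $m$th roots of unity as entries.

\smallskip\emph{Subgroups of $H$.} Let $M\subset H$ be the group of monomial matrices with entries $\omega^j$. It has order 54 and is the preimage of a subgroup $Z_6$ of $SL(2,3)$. Every abelian subgroup of $SL(2,3)$ is a $Z_4$ or lies in a conjugate of this $Z_6$. The elements of $H$ with image of order 4 are conjugate to the Fourier matrix and have eigenvalues proportional to $(1,i,-i)$. Thus every reflection is conjugate into $M$, and every frame comes from a conjugate of $M$ or from an element of order 4.

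The nine involutions lie in $M$ and have the axes $(1,-\omega^j,0)/\sqrt2$, up to order. The reflections of order 3 have the twelve axes $e_i$ and $(1,\omega^j,\omega^l)/\sqrt3$. These form four orthonormal bases, which $H$ permutes with stabiliser $M$.

A frame and an axis that both come from $M$ give a zero, vector 1 or 2, or $F(x)$. In the last case the weights are $|1-\eta|^2/6$ with $\eta^9=1$, so
\begin{equation}
p_k\le\tfrac23\sin^2 80^\circ<0.647 .
\label{hessF}
\end{equation}
Now pair a frame from $M$ with an axis $(1,\omega^j,\omega^l)/\sqrt3$. The frame $\{e_i\}$ gives vector 1. A frame $\{e_3,(1,\pm\omega^k,0)/\sqrt2\}$ gives a zero or vector 16, with the weight $1/2$ on the involution axis. The other frames are equivalent to $(1,\lambda,\lambda^2)/\sqrt3$, where $\lambda$ runs over the roots of $\lambda^3=\omega^r$. For $r=0$ this is one of the four bases and gives a zero or vector 1. For $r\ne0$ the weights are $|1+\lambda+\lambda^c|^2/9$ with $c=2,5$ or $8$, and each choice of $c$ gives vector 18.

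Finally, the frame of an element $T$ of order 4 contains the axis $v$ of $T^2$, say $v=(1,-1,0)/\sqrt2$. The stabiliser $SL(2,3)$ of $v$ acts on the Bloch sphere of $v^\perp\simeq\mathbb{C}^2$ as the tetrahedral rotation group. The other two frame vectors lie on a twofold axis. The stabiliser is transitive on the four bases and on the eight other involutions. If no weight vanishes, we may therefore take $w=e_1$, $e_2$ or $(1,-\omega,0)/\sqrt2$, with weight $p_0=1/2$ or $1/4$ on $v$. The projection of $w$ to $v^\perp$ is proportional to $(1,1,0)$ and lies on the threefold axis of $\diag(1,1,\omega)$. The cosine between a twofold and a threefold axis is $\pm1/\sqrt3$. The other weights are thus $(1-p_0)(1\pm1/\sqrt3)/2$, which gives vectors 17 and 8.

There is no Klein subgroup, since the Sylow 2-subgroup of $H$ is the quaternion group.

\smallskip\emph{Simple groups.} Every reflection is an involution $S=2ww^\dagger-1$. For two of them $\trace SS'=4|w^\dagger w'|^2-1$, so Eq.(\ref{traces}) gives
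\begin{equation}
|w^\dagger w'|^2\in\{0,\ 1,\ 1/4,\ 1/2,\ \phi^2/4,\ \phi^{-2}/4\}.
\label{overlaps}
\end{equation}
The frame of a Klein group consists of three axes. The only triples of non-zero values in Eq.(\ref{overlaps}) with sum one are vectors 2 and 3.

Any other frame is the eigenbasis of an element $T$ of order 3, 4, 5 or 7. For the first three orders take $T=\diag(1,e^{i\gamma},e^{-i\gamma})$ and put $t=\trace TS$. The identity $t+\trace T=2w^\dagger Tw$ gives
\begin{equation}
p_0=\frac{1+\operatorname{Re}t}{2-2\cos\gamma},\qquad p_1-p_2=\frac{\operatorname{Im}t}{2\sin\gamma}.
\label{tracerule}
\end{equation}
\begin{itemize}
\item For $\gamma=2\pi/3$ this reads $p_k=(1+\operatorname{Re}(t\omega^{-k}))/3$, so factors of $\omega$ and conjugation of $t$ only permute the weights. The values $t=-1,0,1,\phi,1-\phi,b_7$ give a zero, vector 1, $F(0)$, and vectors 4, 5, 6.
\item For $\gamma=\pi/2$, $f_0$ is the axis of $T^2$, so $p_0$ obeys Eq.(\ref{overlaps}). Without zeros, and up to conjugation, this leaves $t=0,b_7,\omega,(1-\phi)\omega,\phi\omega$. These give vectors 2, 7, 8, 9, 10.
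\item For order 5 choose the generator with $\gamma=2\pi/5$. The values $t=0,1-\phi,\omega^{\pm1},\phi\omega^{\pm1}$ give vectors 11, 12, 13, 14. The value $-1$ gives a zero, and all other values give a negative weight.
\end{itemize}
For order 7, the normaliser of $\langle T\rangle$ has order 21 and permutes the frame. It acts freely, hence transitively, on the 21 involutions. In Klein's basis $T$ is diagonal and one involution has the diagonal entries $-(2/\sqrt7)\sin(2\pi j/7)$, $j=1,2,4$ \cite{MBD}. All involutions therefore give vector 15.

It remains to see that vectors 3--14 occur. The icosahedron has the twofold axes $e_i$ and, up to order, further two-, three- and fivefold axes along $(\phi,1,\phi^{-1})$, $(\phi,\phi^{-1},0)$ and $(1,\phi,0)$. These realise vectors 3, 4, 5, 11 and 12. Vector 6 occurs because $PSL(2,7)$ has elements of orders 2 and 3 with a product of order 7. In $PSL(2,7)$ and $A_6$ every involution is a square. The overlap $1/4$ occurs in both groups and $\phi^{\pm2}/4$ occur in $A_6$, which realises vectors 7--10. For vectors 10 and 9, the element $T'=\omega^{-1}TS$ has order 5 and $\trace T'S=\omega^{-1}$. Eq.(\ref{tracerule}) applied to $T'$ then yields vectors 13 and 14. \hfill$\square$

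\medskip
To compare with experiment we use the standard parametrisation, with $s_{ij}=\sin\theta_{ij}$ and $c_{ij}=\cos\theta_{ij}$, and the region
\begin{equation}
\mathcal{B}:\qquad 0.285\le s_{12}^2\le0.325,\qquad 0.020\le s_{13}^2\le0.025,\qquad 0.41\le s_{23}^2\le0.59 .
\end{equation}
It contains the $3\sigma$ ranges of \cite{NuFit,Bari} for both mass orderings and is symmetric under $\mu\leftrightarrow\tau$. The Dirac phase $\delta$ is left free.

\medskip\noindent\textbf{Result 2.} \emph{If the angles of a semidirect model with a finite group lie in $\mathcal{B}$, the fixed vector is one of the following.}
\begin{itemize}
\item[(a)] \emph{The first column, equal to some $F(x)$ or to vector 15. Then}
\begin{equation}
|U_{e1}|=|U_{\mu1}|+|U_{\tau1}|,\qquad s_{12}^2\ge1-\frac{2}{3c_{13}^2}>0.316 .
\label{majorana}
\end{equation}
\item[(b)] \emph{The $\mu$ or $\tau$ row, equal to vector 5, 13, 16 or 17 in ascending order. Then $\sin\delta\neq0$.}
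\end{itemize}
\emph{For three massive Majorana neutrinos only (a) is possible.}

\medskip\noindent\emph{Proof.} In $\mathcal{B}$ one has $32.26^\circ\le\theta_{12}\le34.76^\circ$ and
\begin{equation}
0.658\le|U_{e1}|^2\le0.701,\quad 0.277\le|U_{e2}|^2\le0.319,\quad 0.399\le|U_{\mu3}|^2,|U_{\tau3}|^2\le0.579 .
\label{ranges}
\end{equation}
For a $\mu$ or $\tau$ row $(r_1,r_2,r_3)$, define $\tan\beta=\sqrt{r_1/r_2}$ and $\sin\psi=\tan\theta_{13}\sqrt{r_3/(1-r_3)}$. The standard expressions for $U_{\mu1}$ and $U_{\tau1}$ become
\begin{equation}
\cos2\beta=\cos2\theta_{12}\cos2\psi\mp\sin2\theta_{12}\sin2\psi\cos\delta ,
\label{sumrule}
\end{equation}
with the upper sign for $\mu$. Hence $|\theta_{12}-\beta|\le\psi$, with equality exactly when $\sin\delta=0$. In $\mathcal{B}$ we have $\psi<10.9^\circ$, so $21.3^\circ<\beta<45.7^\circ$. All entries of the $\mu$ and $\tau$ rows therefore lie in $[0.055,0.579]$.

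The ordered entries of $F(x)$ are $\frac23(\sin^2y,\sin^2(60^\circ-y),\sin^2(60^\circ+y))$ with $0\le y\le30^\circ$. If the largest is at most $0.579$, the smallest is below $0.016$. If the smallest is at most $0.025$, the largest is below $0.598$. So $F(x)$ can only be the first column.

Table \ref{vectors} has no entry in $[0.020,0.025]$, which excludes the $e$ row and the third column. Its only entry in the range of $|U_{e2}|^2$ belongs to vector 9, whose largest entry is too large for the second column. Its only entry in the range of $|U_{e1}|^2$ belongs to vector 15.

The bounds on the $\mu$ and $\tau$ rows leave vectors 2, 5, 13, 16 and 17, in ascending order. Vector 2 has $\beta=45^\circ$ and $\psi<9.3^\circ$, and is excluded. The other four have $\beta=28.38^\circ,26.69^\circ,35.26^\circ,27.37^\circ$ and $\psi>7.2^\circ,9.0^\circ,8.2^\circ,8.2^\circ$, respectively. For them $|\theta_{12}-\beta|<\psi$ throughout $\mathcal{B}$, so $\sin\delta\ne0$. By Result 1 none of them comes from a Klein group, which proves the last sentence of Result 2.

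Both $F(x)$ and vector 15 satisfy $\sum p_k^2=1/2$. For vector 15 this follows because the three sines have sum $\sqrt7/2$ and sum of squares $7/4$. By Heron's formula the triangle with sides $\sqrt{p_k}$ then has zero area, which is the first relation in Eq.(\ref{majorana}). It implies $|U_{e1}|^2\le2(1-|U_{e1}|^2)$, which is the second. \hfill$\square$

\section{Residual CP and Mixing Predictions}
Suppose now that a consistent CP transformation is unbroken in the sector of the reflection. A residual CP transformation in the other sector places no further condition on $|U|$. We write $R(\vartheta)$ for the real rotation in the 23-plane with $R_{23}=\sin\vartheta$.

\medskip\noindent\textbf{Result 3.} \emph{If the angles of such a model lie in $\mathcal{B}$, then for any finite group $U$ belongs to one of three classes. Each class is realised by the group named and meets $\mathcal{B}$.}

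\smallskip\noindent\emph{Class I, from $\Delta(6n^2)$. Up to the order and phases of the rows,}
\begin{equation}
U=\frac{1}{\sqrt3}\begin{pmatrix}\sqrt2\cos x_0&\sqrt2\sin x_0&e^{i\sigma}\\ \sqrt2\cos x_1&\sqrt2\sin x_1&e^{i\sigma}\\ \sqrt2\cos x_2&\sqrt2\sin x_2&e^{i\sigma}\end{pmatrix}R(\theta)\,Q,\qquad x,\sigma\in\pi\mathbb{Q},
\label{classI}
\end{equation}
\emph{where $Q$ is a diagonal phase matrix. For Majorana neutrinos its entries are powers of $i$.}

\smallskip\noindent\emph{Class II, from $\Sigma(360\times3)$ with $G_\nu\simeq Z_3$ and $G_e\simeq Z_2$. The $\mu$ or $\tau$ row of $(|U_{\alpha i}|^2)$ is $(2\phi^{-2},\phi^2,\phi^2)/6$, and}
\begin{equation}
c_{12}^2c_{13}^2=\frac{3+\sqrt5}{12}\left(1+\frac{\sin\theta}{\sqrt2}\right),\qquad
s_{13}^2=\frac{9-\sqrt5}{24}-\frac{\sqrt{10}}{12}\sin\theta-\frac{\sqrt5-1}{8\sqrt3}\cos\theta .
\label{classII}
\end{equation}

\noindent\emph{Class III, from $\Sigma(216\times3)$ with $G_\nu\simeq Z_4$ and $G_e\simeq Z_3$ up to phases. The $\mu$ or $\tau$ row of $(|U_{\alpha i}|^2)$ is $(3-\sqrt3,3+\sqrt3,6)/12$, and}
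\begin{equation}
c_{12}^2c_{13}^2=\frac{3+\sqrt3}{6}-\frac{1+\sqrt3}{2}s_{13}^2-s_{13}\sqrt{\frac{1-2s_{13}^2}{6}} .
\label{classIII}
\end{equation}

Class I is the known pattern of \cite{Neder,DKN,HMM}. The fixed row of class II already arises from $A_5$ without CP \cite{GPST}, where $\theta_{12}$ remains free. To our knowledge the relations (\ref{classII}) and (\ref{classIII}) are new, as is the completeness of the list.

\medskip\noindent\emph{Proof.} We work on the Bloch sphere of $w^\perp$. Let $\mathbf n_k$ be the Bloch vector of the projection of $f_k$ to $w^\perp$. Then $|\mathbf n_k|=1-p_k$ and $\sum_k\mathbf n_k=0$. The two mass eigenvectors in $w^\perp$ correspond to unit vectors $\pm\mathbf m$, and the one at $\mathbf m$ has the weights
\begin{equation}
\tfrac12\left(1-p_k+\mathbf n_k\cdot\mathbf m\right).
\label{bloch}
\end{equation}
The map $\hat X$ acts on the sphere as a mirror. It confines $\mathbf m$ to the great circle in the mirror plane, and every point of that circle is allowed. If the plane contains all $\mathbf n_k$, then two rows or columns of $U$ can be made real, so $\sin\delta=0$.

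For $PSL(2,7)$ and $A_6$ the circles can be given explicitly. The centraliser of $S$ acts on the sphere by half-turns about three orthogonal directions. Use these as coordinates, with the first two belonging to the two Klein groups, and write $\mathbf n_k=(a_k,b_k,c_k)$. If the first Klein group is $\{1,S,S',S''\}$, its three axes are orthonormal, and their weights obey
\begin{equation}
p_k+p_k'+p_k''=1,\qquad a_k=p_k'-p_k'' .
\label{klein}
\end{equation}
The second Klein group determines $b_k$ in the same way. By part (iii) of the Lemma the mirror exchanges the first two directions, so
\begin{equation}
\mathbf m=\left(\frac{\sin\theta}{\sqrt2},\ \epsilon\frac{\sin\theta}{\sqrt2},\ \cos\theta\right),\qquad\epsilon=\pm1 .
\label{circle}
\end{equation}
Both signs occur, since conjugation by $S'$ interchanges them.

We now go through the vectors of Result 2. The proof of Result 1 shows all the ways in which each can arise.

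\smallskip\emph{Column $F(x)$.} Subgroups of $H$ are excluded by Eqs.(\ref{hessF}) and (\ref{ranges}). Among the simple groups only $F(0)$ has to be considered, from $PSL(2,7)$ or $A_6$. The weights determine the pair $(T,S)$ up to a change of basis, so we may take $T=P$ and $w=(1,1,0)/\sqrt2$. These generate the rotation group of the cube. It contains the involution with axis $(1,-1,0)/\sqrt2$, which is orthogonal to $w$ and to the electron vector $(1,1,1)/\sqrt3$. Hence $\mathbf n_e$ points along one of the first two directions. Eq.(\ref{circle}) then gives $s_{13}^2\ge(1-1/\sqrt2)/6>0.048$, outside $\mathcal{B}$.

By part (i) of the Lemma, the remaining case is that $G$ and $X$ are both monomial. Take the frame (\ref{fourier}) and the basis
\begin{equation}
w=(e^{-ix},e^{ix},0)/\sqrt2,\qquad u=i(e^{-ix},-e^{ix},0)/\sqrt2,\qquad e_3 .
\end{equation}
The map $\hat X_0:(y_1,y_2,y_3)\mapsto(y_2^*,y_1^*,y_3^*)$ fixes these three vectors. The monomial matrix $\hat X\hat X_0$ has the eigenvector $w$, so in this basis it is proportional to $\diag(\pm1,1,e^{2i\sigma})$. The ratios of the entries of $X$ are roots of unity, so $\sigma\in\pi\mathbb{Q}$. The mass eigenvectors are therefore $w$ and real combinations of $u$ and $e^{i\sigma}e_3$, up to phases. For Majorana neutrinos, eigenvectors $\nu_i$ with positive masses obey $\hat X\nu_i=\pm\nu_i$, which restricts their relative phases to powers of $i$. This is Eq.(\ref{classI}). All such $x$ and $\sigma$ occur for a suitable $\Delta(6n^2)$. The choice $x=0$, $\sigma=\pi/2$ has $s_{23}^2=1/2$ and meets $\mathcal{B}$.

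\smallskip\emph{Column 15.} The weights of every involution are a permutation of vector 15. Eq.(\ref{klein}) then forces $p'$ and $p''$ to be the two cyclic shifts of $p$, for both Klein groups. We can thus orient the coordinates so that $a_k=b_k$. By the symmetry of $\mathcal{B}$, let $(p_e,p_\mu,p_\tau)=(0.6640,0.2045,0.1315)$.

For $\epsilon=+1$ the mirror plane contains all $\mathbf n_k$, so $\sin\delta=0$. Then $p_\mu=(1-p_e)\cos^2(\theta_{23}\mp\psi')$ with $\sin\psi'=\tan\theta_{13}\sqrt{p_e/(1-p_e)}$. This gives $\theta_{23}=38.73^\circ\pm\psi'$ with $\psi'>11.58^\circ$, whereas $\mathcal{B}$ requires $39.8^\circ<\theta_{23}<50.2^\circ$.

For $\epsilon=-1$ the weights (\ref{bloch}) are $(1-p_k+c_k\cos\theta)/2$. From $c_k^2=(1-p_k)^2-2a_k^2$ and $\sum c_k=0$ we obtain $(c_e,c_\mu,c_\tau)=(0.320,0.256,-0.576)$, up to orientation. Now $|U_{e3}|^2\le0.025$ requires $\cos\theta<-0.89$, and then $|U_{\mu3}|^2<0.29$. This contradicts Eq.(\ref{ranges}).

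\smallskip\emph{Row 13.} The group is $A_6$ and the frame has order 5. For any involution, $p_0$ is one of $0$, $0.1382$, $0.2764$, $0.3618$, $0.7236$. Since $p_0'+p_0''=0.6382$, each Klein group contains an involution with the weights of vector 12. Eq.(\ref{klein}) then fixes the third weight vector, and again $a_k=b_k$. The sign $\epsilon=+1$ gives $\sin\delta=0$, which contradicts Result 2. For $\nu_3$ the weight is $0.5467$, so $|a_k|=0.270$ and $|c_k|=0.243$. The sign $\epsilon=-1$ therefore gives $s_{13}^2>0.10$.

\smallskip\emph{Row 5.} The group is $A_5$ or $A_6$. We may take $T=\diag(1,\omega,\omega^2)$ on $(\nu_1,\nu_2,\nu_3)$ and $t=1-\phi$. A Klein group satisfies $S+S'+S''=-1$, so $t'+t''=\phi-1$. Since $1$ and $\phi$ are linearly independent over $\mathbb{Q}(\omega)$, Eq.(\ref{traces}) allows two solutions:
\begin{equation}
\begin{aligned}
\{t',t''\}&=\{\phi,-1\}, & p'-p''&=\pm\tfrac{\phi^2}{6}(2,-1,-1);\\
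\{t',t''\}&=\{(1-\phi)\omega,(1-\phi)\omega^2\},\qquad & p'-p''&=\pm\tfrac{1}{2\phi}(0,1,-1).
\end{aligned}
\end{equation}

In $A_5$ only the first is available, and the real vector $\nu_1$ is orthogonal to one of the axes $w',w''$, say $w''$. By part (ii) of the Lemma, $X\in\{1,S,S',S''\}$. For $X=1,S$ the electron vector is real. Since $\nu_3\propto\nu_2^*$, this gives $|U_{e2}|=|U_{e3}|$. For $X=S',S''$ all mass eigenvectors can be taken real in the basis $(w,w',iw'')$, so $\sin\delta=0$. Both cases are excluded.

In $A_6$ the two Klein groups cannot both realise the first solution, since $|\mathbf n_1|$ would exceed $\phi^2/3$. If both realised the second, the moduli of the $c_k$ would be $0.873$, $0.356$, $0.356$, and the $c_k$ could not sum to zero. So each solution occurs once. The lengths of the $\mathbf n_k$ give $c_1=0$ and $c_2^2=c_3^2=1/(12\phi^2)$. With a suitable labelling and orientation of the coordinates,
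\begin{equation}
\mathbf n_1=\left(\frac{\phi^2}{3},0,0\right),\qquad
\mathbf n_{2,3}=\left(-\frac{\phi^2}{6},\ \pm\frac{1}{2\phi},\ \pm\frac{1}{2\sqrt3\,\phi}\right).
\end{equation}
Placing the electron at $\mathbf m$, we obtain
\begin{equation}
|U_{e1}|^2=\frac{\phi^2}{6}\left(1+\frac{\sin\theta}{\sqrt2}\right),\qquad
|U_{e2}|^2-|U_{e3}|^2=\frac{1}{2\phi}\left(\epsilon\frac{\sin\theta}{\sqrt2}+\frac{\cos\theta}{\sqrt3}\right).
\label{erow}
\end{equation}
Eq.(\ref{ranges}) requires $0.718<\sin\theta<0.858$. The second expression must be positive, so $\epsilon=+1$, and Eq.(\ref{classII}) follows.

If $\cos\theta\le0$, then $s_{13}^2>0.05$. Hence $45^\circ<\theta<60^\circ$, where $s_{13}^2$ is monotonic, so $\theta_{13}$ determines $\theta$. For example, $\theta=50.125^\circ$ gives $s_{13}^2=0.0224$ and $s_{12}^2=0.311$, in $\mathcal{B}$. The class is realised, because vector 5 occurs in $A_5\subset A_6$ and the Lemma supplies $\hat X$.

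\smallskip\emph{Rows 16 and 17.} Here $\bar G\subset H$ and $X\in H$. The reflection has order 3, and $\nu_3$ is an involution axis. We may take $w=e_3$ and $\nu_3=(0,1,-1)/\sqrt2$. With $\beta$ as in Eq.(\ref{sumrule}),
\begin{equation}
\nu_1=\cos\beta\;e_1+e^{i\chi}\sin\beta\;(0,1,1)/\sqrt2 .
\end{equation}
On the Bloch sphere of $\nu_3^\perp$, this vector lies on a threefold (row 16) or twofold (row 17) axis of the tetrahedral group. The pole $e_1$ and the real vector $(1,1,1)/\sqrt3$ lie on two different threefold axes. The azimuth $\chi$ is therefore a multiple of $60^\circ$.

Since $\hat X$ preserves the line of $e_3$, it preserves the one of the four bases that contains $e_3$. Thus $X\in M$. If $X$ exchanges $e_1$ and $e_2$, then $s_{13}^2=1/4$. If $X$ is diagonal, the electron vector is $\cos\vartheta\,e_1+\omega^l\sin\vartheta\,e_2$. Then $s_{13}^2=\frac12\sin^2\vartheta$ and
\begin{equation}
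|U_{e1}|^2=\left[(1-2s_{13}^2)\cos^2\beta+s_{13}^2\sin^2\beta\right]+\kappa\left[s_{13}\sqrt{1-2s_{13}^2}\,\sin2\beta\right],\qquad\kappa\in\{\pm1,\pm\tfrac12\}.
\end{equation}
All four values of $\kappa$ occur as $l$ and the sign of $\vartheta$ vary.

For row 16 the two brackets lie in $[0.641,0.647]$ and $[0.130,0.146]$, so no $\kappa$ satisfies Eq.(\ref{ranges}). For row 17 they lie in $[0.754,0.762]$ and $[0.113,0.126]$, so only $\kappa=-1/2$ is possible. This is Eq.(\ref{classIII}). At $s_{13}^2=0.0224$ it gives $s_{12}^2=0.286$, in $\mathcal{B}$. \hfill$\square$

\medskip
An explicit matrix for class II, with the fixed row first and the electron row second, is
\begin{equation}
R\!\left(\frac{\theta}{2}-\frac{\pi}{4}\right)\diag(1,1,i)\,R\!\left(\frac{\pi}{8}\right)\diag(1,1,\omega)\,
\frac{1}{\sqrt6}\begin{pmatrix}\sqrt2/\phi&-\phi&-\phi\\ \sqrt2\,\phi&1/\phi&1/\phi\\ 0&-i\sqrt3&i\sqrt3\end{pmatrix}.
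\end{equation}
Multiplying out its second row reproduces Eq.(\ref{erow}) with $\epsilon=+1$.

Table \ref{predictions} collects the predictions, with $\cos\delta$ taken from Eq.(\ref{sumrule}). Both signs of $\sin\delta$ occur, since the complex conjugate of a model is again a model. As $s_{13}^2$ runs from $0.020$ to $0.025$, class II gives $0.308<s_{12}^2<0.315$. Class I stays above $0.316$ and class III below $0.291$. Within $\mathcal{B}$, class II is therefore the only pattern of any finite group that reaches the $2\sigma$ range of $s_{12}^2$ in \cite{Bari}, which is $0.294$--$0.316$ for normal ordering.

\begin{table}
\caption{The three classes of Result 3 at $\sin^2\theta_{13}=0.0224$.}
\label{predictions}
\centering
\begin{tabular}{lllccc}
\hline
Class & Group & Fixed & $\sin^2\theta_{12}$ & $\sin^2\theta_{23}$ & $\cos\delta$\\
\hline
I & $\Delta(6n^2)$ & first column & $\ge0.318$ & \multicolumn{2}{c}{depend on $x,\sigma$}\\
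II & $\Sigma(360\times3)$ & $\mu$ row & 0.311 & 0.446 & $-0.75$\\
 & & $\tau$ row & 0.311 & 0.554 & $+0.75$\\
III & $\Sigma(216\times3)$ & $\mu$ row & 0.286 & 0.511 & $-0.62$\\
 & & $\tau$ row & 0.286 & 0.489 & $+0.62$\\
\hline
\end{tabular}
\end{table}

The solar angle of class II is $1.4\sigma$ above the best fit of \cite{NuFit}. Its solutions $(s_{23}^2,\delta)=(0.446,221^\circ)$ and $(0.554,319^\circ)$ lie within the $3\sigma$ ranges $0.442$--$0.579$ and $128^\circ$--$366^\circ$ given there for normal ordering, the first one close to the edge in $\theta_{23}$. Class III lies slightly below the $3\sigma$ range of $s_{12}^2$ at the central value of $\theta_{13}$. These comparisons use one parameter at a time and are not a global fit.

Class II needs Dirac neutrinos, because the $Z_3$ that separates the three neutrinos cannot preserve non-degenerate Majorana masses. Its CP transformation exchanges the two classes of order 3 in $A_6$, and with them the two five-dimensional representations \cite{Atlas}. It is therefore not class-inverting, and it restricts the other representations that a complete model may contain \cite{Chen}. Each of these two properties places class II outside the scan of \cite{YD16}.

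\section{Conclusions and Future Work}
The semidirect predictions of $\Delta(6n^2)$ have been extended to all finite flavour groups and to Dirac neutrinos. Without zeros, a fixed row or column belongs to the series $F(x)$ or is one of eighteen vectors.

For three massive Majorana neutrinos with angles in $\mathcal{B}$, no finite group lowers the bound on $\theta_{12}$ that holds for $\Delta(6n^2)$. With residual CP, no finite group adds a mixing matrix to those of $\Delta(6n^2)$, Majorana phases included. A measurement in $\mathcal{B}$ that establishes $\sin^2\theta_{12}\le0.316$ would exclude all direct and semidirect models of this kind at once, with or without CP.

For Dirac neutrinos four fixed rows remain, and two of them admit a residual CP symmetry. The pattern from $\Sigma(360\times3)$ has no free group index, and $\theta_{13}$ determines its only continuous parameter. It can be tested through $\theta_{12}$ at JUNO and through $\theta_{23}$ and $\delta$ at long-baseline experiments. An observation of neutrinoless double beta decay would rule it out.

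All results assume exact residual symmetries, so renormalisation effects and corrections from the symmetry breaking are not included. Models in which neither sector fixes a frame are also not covered. The next steps are a correlated fit of class II to the oscillation data and a model that breaks $\Sigma(360\times3)$ and CP in the required way.

\end{document}
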